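\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
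\newcommand{\fa}{\mathfrak{a}}

\title{On compact complex manifolds with semiample cotangent bundle and arbitrary Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We describe the compact complex manifolds with semiample cotangent bundle in every Kodaira dimension, with no K\"ahler hypothesis. The cotangent bundle is weakly semiample exactly when a finite \'etale covering is a Seifert bundle with parallelizable fibre over a canonically polarized orbifold with weakly semiample cotangent bundle, the cotangent bundle of the covering being that of the base plus a trivial summand. If the manifold is not of general type, strong semiampleness amounts to global generation up to a torsion twist. In Kodaira dimension $0$ these are theorems of Esposito and Mistretta. They conjectured that a manifold with weakly semiample cotangent bundle which is not of general type has infinite fundamental group. We prove this in Kodaira dimension at most $1$, disprove it in every dimension $n$ and Kodaira dimension $k$ with $2\leqslant k<n$, and classify the simply connected counterexamples by Hodge structures on the base.
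\end{abstract}

\section{Introduction}

Following Mistretta and Urbinati \cite{MU}, a holomorphic vector bundle $E$ is called weakly semiample if the line bundle $\oo_{\PP(E)}(1)$ is semiample, and strongly semiample if some $\Sym^mE$ with $m>0$ is globally generated. Building on \cite{Fujiwara,MU,Mis}, Esposito and Mistretta \cite{EM} determined what these conditions mean for the cotangent bundle of a compact complex manifold $X$ of Kodaira dimension $k(X)=0$. The strong one holds exactly for parallelizable manifolds, and the weak one exactly for their finite \'etale quotients.

In positive Kodaira dimension, the structure theorems we know of need either an ambient homogeneous space or a K\"ahler hypothesis. Ueno \cite[Theorem 10.9]{Ueno} treated subvarieties of complex tori, and Huckleberry and Winkelmann \cite{HW} studied subvarieties of parallelizable manifolds. Extending work of Fujiwara \cite{Fujiwara}, H\"oring \cite{Hor} showed that a projective manifold with semiample cotangent bundle is finitely covered by the product of an abelian variety and a manifold with ample canonical bundle. Partial results for K\"ahler manifolds with nef cotangent bundle are in \cite{Hor,IM}. H\"oring's proof uses Kawamata's theorem on rational curves to exclude large fibres of the Iitaka fibration, and results of Koll\'ar and Nakayama to remove the multiple ones. Neither tool is available on a general compact complex manifold.

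Here we remove the hypothesis $k(X)=0$ from both characterizations of \cite{EM}. We control all the fibres of the Iitaka fibration at once by means of a statement on vector bundles. Recall from \cite{EM} that the determinant of a weakly semiample bundle is semiample.

\begin{theorem}
\label{local}
Let $E$ be a weakly semiample vector bundle on a compact complex manifold $X$, and let $f\colon X\to Y$ be the fibration defined by $\det E$. Every point of $Y$ has a connected open neighbourhood $U$ such that $E$ becomes trivial on a finite Galois \'etale covering of $f^{-1}(U)$.
\end{theorem}

From it we derive the next two theorems. Seifert bundles are the fibre bundles over orbifolds whose total space is a manifold (Definition \ref{seifert}). When the base is a point one recovers \cite[Theorems 1.4 and 1.3]{EM}.

\begin{theorem}
\label{weak}
For a compact complex manifold $X$ the following are equivalent:
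\begin{enumerate}
\item $\Omega^1_X$ is weakly semiample.
\item There are a finite Galois \'etale covering $X'\to X$, a projective orbifold $\YY$ with $\omega_\YY$ ample and $\Omega^1_\YY$ weakly semiample, and a Seifert bundle $f\colon X'\to\YY$ whose fibre is a compact parallelizable manifold of dimension $d\geqslant 0$, such that
\[
\Omega^1_{X'}\cong f^*\Omega^1_\YY\oplus\oo_{X'}^{\oplus d}.
\]
\end{enumerate}
In this case $f$ is the Iitaka fibration of $X'$, and $\dim\YY=k(X)$.
\end{theorem}

\begin{theorem}
\label{strong}
For a compact complex manifold $X$ with $k(X)<\dim X$ the following are equivalent:
\begin{enumerate}
\item $\Omega^1_X$ is strongly semiample.
\item The twist of $\Omega^1_X$ by some torsion line bundle is globally generated.
\item There are a projective manifold $Y$ with $\omega_Y$ ample, a torsion line bundle $L$ on $Y$ with $\Omega^1_Y\otimes L^{-1}$ globally generated, and a holomorphic fibre bundle $f\colon X\to Y$ whose fibre is a compact parallelizable manifold of dimension $d$, such that $\Omega^1_X\cong f^*(\Omega^1_Y\oplus L^{\oplus d})$.
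\end{enumerate}
\end{theorem}

For K\"ahler manifolds one can take $f$ in Theorem \ref{weak} to be a flat principal torus bundle over a manifold (Corollary \ref{kahler}). In general this is impossible, even when the fibre is a torus: infinite monodromy and orbifold points may both survive every finite \'etale covering.

Esposito and Mistretta conjectured that $\pi_1(X)$ is infinite whenever $\Omega^1_X$ is weakly semiample and $k(X)<\dim X$.\footnote{See the abstract and Conjecture 5.7 of \cite{EM}. In the latter the inequality is misprinted.} They proved this when $k(X)=0$ and when $X$ is projective. We find the exact range of dimensions in which the conjecture holds.

\begin{theorem}
\label{group}
Let $0\leqslant k<n$ be integers.
\begin{enumerate}
\item Let $X$ be a compact complex $n$-fold with $k(X)=k$ and $\Omega^1_X$ weakly semiample. Then $\pi_1(X)$ is infinite in each of these cases: $k\leqslant1$; $\Omega^1_X$ is strongly semiample; $X$ is bimeromorphic to a K\"ahler manifold; the general fibre of the Iitaka fibration is not an \'etale quotient of a torus.
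\item If $k\geqslant2$, there is a simply connected compact complex $n$-fold $X$ with $k(X)=k$ and $\Omega^1_X$ weakly semiample. More generally, $\pi_1(X)$ can be the fundamental group of any projective manifold.
\end{enumerate}
\end{theorem}

We can also say where all the simply connected examples come from. An \emph{admissible pair} $(\YY,T)$ is a simply connected projective orbifold with a rational sub-Hodge structure $T\subseteq H^2(\YY,\QQ)$ such that $T^{1,1}=0$, subject to a condition on local groups which is empty for manifolds (Definition \ref{admissible}). It determines a principal torus bundle $X(\YY,T)\to\YY$ of relative dimension $\dim T^{2,0}$.

\begin{theorem}
\label{simply}
The assignment $(\YY,T)\mapsto X(\YY,T)$ is a bijection between the isomorphism classes of:
\begin{enumerate}
\item admissible pairs with $\omega_\YY$ ample and $\Omega^1_\YY$ weakly semiample;
\item simply connected compact complex manifolds with weakly semiample cotangent bundle.
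\end{enumerate}
\end{theorem}

The examples in Theorem \ref{group} combine two known constructions: elliptic bundles over K3 surfaces carrying a non-closed holomorphic $1$-form (see Biswas and Dumitrescu \cite[Theorem 6.1]{BiD}), and the complete intersections of Brotbek and Darondeau \cite{BrD}.

Section \ref{notation} fixes notation and lists the results we quote. Theorem \ref{local} is proved in Section \ref{bundles}, Theorems \ref{weak} and \ref{strong} in Section \ref{fibrations}, and Theorems \ref{group} and \ref{simply} in Section \ref{fundamental}. Section \ref{final} contains the examples with infinite monodromy and with orbifold points.

\section{Notation and previous results}
\label{notation}

\subsection{Notation for vector bundles and orbifolds}

Manifolds, orbifolds and coverings are connected. A complex manifold is \emph{parallelizable} if its holomorphic tangent bundle is trivial. The compact ones are the quotients of complex Lie groups by discrete cocompact subgroups \cite{Wang}.

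A semiample line bundle on a compact complex manifold $X$ defines a surjection $f\colon X\to Y$ onto a normal projective variety. It is characterized by two properties: $f_*\oo_X=\oo_Y$, and a positive power of the bundle is the pull-back of an ample one. For $\omega_X$ this is the \emph{Iitaka fibration}. Fibres are always given their reduced structure.

We write $\PP(E)$ for the bundle of one-dimensional quotients of $E$. We regard sections of $\Sym^mE$ as holomorphic functions on the total space of $E^*$, homogeneous of degree $m$ on the fibres. Over a compact base, $E$ is weakly semiample if and only if
\begin{equation}
\label{criterion}
\text{for each nonzero } v\in E^* \text{ there is } \sigma\in H^0(\Sym^mE),\ m>0, \text{ with } \sigma(v)\neq0.
\end{equation}

\begin{remark}
\label{permanence}
By \eqref{criterion}, weak semiampleness passes to pull-backs, quotients and direct sums. It also descends along finite Galois \'etale coverings: choose a section upstairs which vanishes at none of the lifts of $v$, and take the product of its conjugates. Strong semiampleness passes to pull-backs and quotients, and implies weak semiampleness.
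\end{remark}

An orbifold $\YY$ is a compact effective complex orbifold, and $Y$ denotes its underlying normal space. Each $y\in Y$ has a chart $U=B/H_y$, where $B$ is a ball centred over $y$ and the finite \emph{local group} $H_y$ acts linearly and faithfully, possibly with reflections. Bundles and forms on $\YY$ are given by equivariant objects on the charts. We call $\YY$ projective if $Y$ is, and $\omega_\YY$ ample if a positive power descends to an ample line bundle on $Y$. Weak semiampleness on $\YY$ is defined by \eqref{criterion}.

\begin{definition}
\label{seifert}
Let $X$ and $M$ be compact complex manifolds. A \emph{Seifert bundle} $f\colon X\to\YY$ with fibre $M$ is a holomorphic map $X\to Y$ such that each $y$ has a chart $U=B/H_y$ with
\[
f^{-1}(U)\cong(B\times M)/H_y \quad\text{over } U,
\]
for a free holomorphic action of $H_y$ on $B\times M$ lifting the action on $B$.
\end{definition}

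The orbifold structure is determined by the map $X\to Y$, since a germ of transversal to a fibre is a chart. The tangent spaces to the fibres form the \emph{vertical bundle} $\FF\subseteq T_X$, whose annihilator is $f^*\Omega^1_\YY$. Holomorphic functions on $M$ are constant. Therefore the holomorphic sections of any tensor bundle built from $f^*\Omega^1_\YY$ come from $\YY$. In particular $\Omega^1_\YY$ is weakly semiample if and only if $f^*\Omega^1_\YY$ is. Likewise, a holomorphic form on $X$ is \emph{basic}, i.e.\ a pull-back from $\YY$, as soon as its contractions with vertical vectors vanish.

Homotopy groups and integral cohomology of $\YY$ are those of its classifying space, and $H^*(\YY,\QQ)=H^*(Y,\QQ)$. We use the following standard facts (cf.\ \cite{Baily}, \cite{HS}, \cite[Chapter 4]{BG}).

\begin{itemize}
\item[(O1)] A projective orbifold is K\"ahler, and its cohomology has a Hodge decomposition. Its holomorphic $p$-forms are closed, and their space is identified with $H^{p,0}$.
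\item[(O2)] Let $A=\fa/\Lambda$ be a compact real torus. Differentiable principal $A$-bundles $P\to\YY$ are classified by their Chern class $c\in H^2(\YY,\Lambda)$. With a suitable sign convention, the curvatures of connections on $P$ are exactly the closed $\fa$-valued $2$-forms representing $c$. There is an exact sequence
\[
\pi_2(\YY)\to\Lambda\to\pi_1(P)\to\pi_1(\YY)\to1,
\]
whose first map is evaluation of $c$, up to sign. The orbifold $P$ is a manifold if and only if, for every $y$, the restriction of $c$ to $H^2(H_y,\Lambda)=\Hom(H_y,A)$ is an injective homomorphism.
\end{itemize}

\subsection{Previous results}

\begin{theorem}[{\cite[Theorem 1.1, Lemma 1.2, Theorem 1.3]{EM}}]
\label{EM}
Let $E$ be a vector bundle of rank $r$ on a compact complex manifold $X$.
\begin{enumerate}
\item For $\sigma_1,\dots,\sigma_r\in H^0(X,\Sym^mE)$, the resultants computed in local frames glue to a section $\Res(\sigma_1,\dots,\sigma_r)$ of $(\det E)^{\otimes m^r}$. It vanishes at $x$ if and only if the $\sigma_j$ have a common zero in $\PP(E(x))$.
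\item If $E$ is weakly semiample, then $\det E$ is semiample.
\item If $k(X)=0$ and $\Omega^1_X$ is strongly semiample, then $X$ is parallelizable.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Mistretta \cite{Mis}, cf.\ \cite[Theorem 3.3]{EM}}]
\label{Mis}
A strongly semiample bundle of rank $r$ with torsion determinant on a compact complex manifold is isomorphic to $L^{\oplus r}$ for a torsion line bundle $L$.
\end{theorem}

The next three results are needed only for the examples.

\begin{theorem}[Brotbek--Darondeau \cite{BrD}]
\label{BrD}
Let $Z$ be a projective manifold with a very ample line bundle $\oo_Z(1)$, and let $\frac12\dim Z\leqslant c<\dim Z$. For $e\gg0$, the intersection of $c$ general members of $|\oo_Z(e)|$ has ample cotangent bundle.
\end{theorem}

\begin{theorem}[{Lefschetz theorem, cf.\ \cite[Part II, 1.2]{GM}}]
\label{lefschetz}
Let $Z\subseteq\PP^N$ be a smooth connected quasi-projective variety, and let $Y$ be a general linear section of dimension $k\geqslant1$. Then the pair $(Z,Y)$ is $k$-connected.
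\end{theorem}

\begin{theorem}[{Zariski--Fujita \cite{Fujita}, cf.\ \cite[Remark 2.1.32]{Laz}}]
\label{ZF}
A line bundle on a projective variety which is ample on its base locus is semiample.
\end{theorem}

\section{Semiample vector bundles and the fibration of the determinant}
\label{bundles}

We prove Theorem \ref{local} by reducing the structure group of $E$ to a finite group. Fix $m,r>0$. Let $W$ be the smooth affine variety of $r$-tuples $w=(w_1,\dots,w_r)$ of homogeneous polynomials of degree $m$ on $\CC^r$ with nonzero resultant. The group $\GL_r=\GL_r(\CC)$ acts on $W$ on the right by composition.

\begin{lemma}
\label{slice}
The stabilizers of this action are finite, and the invariant regular functions on $W$ separate its orbits. If $w\in W$ has stabilizer $H$, there are an invariant open neighbourhood $W'$ of $w$ and an equivariant holomorphic map $W'\to H\backslash\GL_r$.
\end{lemma}

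\begin{proof}
For a compact set $K\subset W$ there are constants $0<c<C$ such that $c|z|^m\leqslant|w(z)|\leqslant C|z|^m$ for all $w\in K$ and $z\in\CC^r$. If $w$ and $w\circ g$ both lie in $K$, then
\[
(c/C)\,|z|^m\leqslant|gz|^m\leqslant(C/c)\,|z|^m .
\]
So $g$ stays in a compact subset of $\GL_r$, and the action is proper. The stabilizers are compact algebraic subgroups, hence finite. All orbits then have the same dimension, so they are Zariski closed. As $\GL_r$ is reductive and $W$ is affine, invariant functions separate them \cite[Chapter 1, \S2]{GIT}.

The last assertion follows from the usual slice argument. Choose an $H$-invariant affine subspace through $w$, complementary to the tangent space of the orbit, and a small $H$-invariant ball $S$ in it centred at $w$. The equivariant map
\[
S\times_H\GL_r\to W,\qquad [s,g]\mapsto s\circ g,
\]
is a local biholomorphism at $[w,1]$, hence everywhere if $S$ is small. Suppose it is not injective, however small $S$ is. Then there are $s_j,s_j'\in S$ tending to $w$ and $g_j\notin H$ with $s_j'=s_j\circ g_j$. By properness we may assume that $g_j$ converges to an element of $H$. The distinct points $[s_j,g_j]$ and $[s_j',1]$ then tend to $[w,1]$ and have the same image, a contradiction. So the map is an open embedding for small $S$. Take for $W'$ its image, with the projection $[s,g]\mapsto Hg$.
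\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $r$ be the rank of $E$, and let $\oo_{\PP(E)}(m)$ be base point free. Fix $y\in Y$ and $x_0\in f^{-1}(y)$. General sections $\sigma_1,\dots,\sigma_r$ of $\Sym^mE$ have no common zero on $\PP(E(x_0))\cong\PP^{r-1}$. So the open set
\[
X_0=\{\Res(\sigma_1,\dots,\sigma_r)\neq0\}
\]
contains $x_0$. A power of the resultant is the pull-back of a section of a line bundle on $Y$, hence $X_0$ contains all of $f^{-1}(y)$.

Let $R\to X_0$ be the principal $\GL_r$-bundle of linear isomorphisms $e\colon\CC^r\to E(x)^*$. There is an equivariant holomorphic map
\[
\gamma\colon R\to W,\qquad e\mapsto(\sigma_1\circ e,\dots,\sigma_r\circ e).
\]
Each invariant regular function on $W$ gives, through $\gamma$, a holomorphic function on $X_0$. This function is constant on the compact connected analytic set $f^{-1}(y)$. By Lemma \ref{slice}, all the frames over $f^{-1}(y)$ are therefore sent into the orbit of a single point $w$.

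Take $H$ and $W'$ as in the lemma. The points of $X_0$ whose frames are sent into $W'$ form an open neighbourhood of $f^{-1}(y)$. Since $f$ is proper, it contains $f^{-1}(U)$ for a connected open neighbourhood $U$ of $y$. We obtain an equivariant holomorphic map $R_{|f^{-1}(U)}\to H\backslash\GL_r$. The preimage of the coset $H$ is a principal $H$-bundle over $f^{-1}(U)$, on which $E^*$ has a tautological frame. Any of its connected components is a covering as required.
\end{proof}

When $Y$ is a point we get another proof of the following result, due to Fujiwara \cite{Fujiwara} for projective manifolds and to Esposito and Mistretta \cite{EM} in general. See also \cite{BN}.

\begin{corollary}
\label{etale}
A weakly semiample bundle with torsion determinant on a compact complex manifold becomes trivial on a finite Galois \'etale covering. \qed
\end{corollary}

We also need the analytic version of Fujiwara's splitting lemma \cite[Corollary 4]{Fujiwara}. The contraction argument below appears in \cite[Section 3]{EM} as well.

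\begin{lemma}
\label{split}
Let $q\colon E\to Q$ be a surjection of vector bundles on a compact complex manifold $X$. If $E$ is weakly semiample and $\det Q$ is torsion, then $q$ splits holomorphically.
\end{lemma}

\begin{proof}
A splitting on a finite Galois \'etale covering can be averaged over the Galois group. By Corollary \ref{etale} we may thus assume $Q=\oo_X^{\oplus d}$. It suffices to show that $H^0(X,E)\to\CC^d$ is onto. If not, let $\lambda\neq0$ be a linear form vanishing on the image. Then $v=\lambda\circ q$ is a nowhere vanishing section of $E^*$ which annihilates $H^0(X,E)$. Choose $\sigma\in H^0(X,\Sym^mE)$, $m>0$, with $\sigma(v)\not\equiv0$. The formula
\[
s(u)=\frac{d}{dt}\Big|_{t=0}\sigma(v(x)+tu),\qquad u\in E(x)^*,
\]
defines a section $s$ of $E$ with $s(v)=m\,\sigma(v)\not\equiv0$, a contradiction.
\end{proof}

\section{Fibrations in parallelizable manifolds}
\label{fibrations}

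Applied to $\Omega^1_X$, Theorem \ref{local} produces a frame of vector fields on a covering of a neighbourhood of each Iitaka fibre. As in Blanchard's lemma \cite{Bla}, their flows carry fibres to fibres.

\begin{lemma}
\label{flows}
Let $V$ be a parallelizable complex manifold, not necessarily compact. Let $g\colon V\to B$ be a proper holomorphic surjection onto a normal complex space, with $g_*\oo_V=\oo_B$. Then $B$ is smooth, and $g$ is a holomorphic fibre bundle with parallelizable fibre.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be a holomorphic frame of $T_V$. For $t\in\CC^n$ let $\phi_t$ be the time one flow of $\sum t_j\xi_j$, where it is defined. Fix $b\in B$ and open neighbourhoods $B_1\Subset B_2$ of $b$, with $B_2$ embedded in some $\CC^N$. Since $g$ is proper, for small $t$ the map $\phi_t$ is defined on $g^{-1}(B_1)$ and has values in $g^{-1}(B_2)$. The coordinates of $g\circ\phi_t$ descend to $B_1$, so
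\[
g\circ\phi_t=\psi_t\circ g
\]
for a holomorphic map $\psi_t\colon B_1\to B_2$. For small $t$, this map is an isomorphism of germs $(B,b)\to(B,\psi_t(b))$, with inverse $\psi_{-t}$.

Thus, for $x\in g^{-1}(b)$, the germs of $g$ at $x$ and at $\phi_t(x)$ are isomorphic, and the points $\phi_t(x)$ fill a neighbourhood of $x$. Consider the set of $x\in V$ such that $B$ is smooth at $g(x)$ and $g$ is a submersion at $x$. We have shown that it is open and closed. It is nonempty by Sard's theorem, so it equals $V$.

Put $F=g^{-1}(b)$, a compact connected manifold. The map $t\mapsto\psi_t(b)$ is a submersion at $0$. It therefore sends a small ball $D$ in a suitable linear subspace of $\CC^n$ biholomorphically onto a neighbourhood of $b$. The map $D\times F\to V$, $(t,x)\mapsto\phi_t(x)$, trivializes $g$ over that neighbourhood. Finally, $T_F$ is the kernel of the map of trivial bundles $T_{V|F}\to T_bB\otimes\oo_F$. Its matrix is constant, so $T_F$ is trivial.
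\end{proof}

\begin{proposition}
\label{iitaka}
Let $X$ be a compact complex manifold with $\Omega^1_X$ weakly semiample. Its Iitaka fibration is a Seifert bundle $f\colon X\to\YY$, whose fibre is a finite \'etale quotient of a parallelizable manifold. The vertical bundle $\FF$ has torsion determinant, and the conormal sequence splits:
\[
\Omega^1_X\cong f^*\Omega^1_\YY\oplus\FF^*.
\]
\end{proposition}

\begin{proof}
By Theorem \ref{EM} the bundle $\omega_X$ is semiample. Let $f\colon X\to Y$ be its fibration, and put $d=\dim X-\dim Y$.

\emph{Step 1: the orbifold structure.}
By Theorem \ref{local}, $Y$ is covered by connected open sets $U$ admitting a finite Galois \'etale covering $p\colon V\to f^{-1}(U)$ with $V$ parallelizable. Let $H$ be its group, and let $V\xrightarrow{g}B\to U$ be the Stein factorization of $f\circ p$. Then $H$ acts on $B$ with quotient $U$. Let $H_0\subseteq H$ be the kernel of this action. By Lemma \ref{flows}, $B$ is a manifold and $g$ is a fibre bundle with compact parallelizable fibre $F$.

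If $b\in B$ lies over $y$, then $f^{-1}(y)$ is the quotient of $g^{-1}(b)$ by the free action of the stabilizer of $b$. So all fibres of $f$ are smooth of dimension $d$. Their tangent spaces form a subbundle $\FF\subseteq T_X$ with $p^*\FF=\ker dg$. A germ of transversal to $\FF$ at any point of $f^{-1}(y)$ lifts to $V$ through a point of $g^{-1}(b)$, and is thereby identified over $Y$ with the germ $(B,b)$. Hence the charts $(B,H/H_0)$ are mutually compatible, and they define an orbifold $\YY$.

\emph{Step 2: $\det\FF$ is torsion.}
We may assume $d>0$. The quotient $\FF^*$ of $\Omega^1_X$ is weakly semiample, so its determinant is semiample. Choose $m>0$ and a nonzero section $s$ of $(\det\FF^*)^{\otimes m}$. We show that $s$ has no zeros.

On each fibre $s$ is an $m$-canonical form, so it defines a density $|s|^{2/m}$. On a chart put
\[
\nu_B(b)=\frac1{|H_0|}\int_{g^{-1}(b)}|p^*s|^{2/m}.
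\]
In a local trivialization $B_1\times F$ of $g$ we have $p^*s=h\,\eta^{\otimes m}$. Here $\eta$ is a nowhere vanishing holomorphic $d$-form on $F$, and $h$ is a holomorphic function, necessarily of $b\in B_1$ alone. Therefore
\begin{equation}
\label{volume}
\nu_B=c\,|h|^{2/m}\quad\text{on }B_1,\text{ with } c>0.
\end{equation}
So $\nu_B$ is continuous and plurisubharmonic. Being $H$-invariant, it descends to $U$. On the dense set of points $y$ over which the stabilizer is $H_0$, its value is $\int_{f^{-1}(y)}|s|^{2/m}$, which does not depend on the chart. These functions therefore glue to a continuous function $\nu$ on $Y$. Now $\nu\circ f$ is plurisubharmonic on the compact manifold $X$, hence constant. The constant is positive because $s\neq0$. By \eqref{volume}, $s$ vanishes nowhere.

\emph{Step 3: conclusion.}
By Lemma \ref{split}, the surjection $\Omega^1_X\to\FF^*$ splits. This gives a holomorphic complement to the vertical bundle of the proper submersion $V/H_0\to B$. Lifting coordinate vector fields to the complement and composing their flows, we see that this submersion is holomorphically locally trivial. Its fibre $M$ is a finite \'etale quotient of $F$. It is isomorphic to the fibres of $f$ over a dense open subset of $U$, so it is the same for all charts. Restricting to a small ball around a point of $B$, invariant under the stabilizer of that point in $H/H_0$, gives the local form in Definition \ref{seifert}.
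\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Assume (1). By Proposition \ref{iitaka} and Corollary \ref{etale}, there is a finite Galois \'etale covering $\rho\colon X'\to X$ with $\rho^*\FF$ trivial. The Iitaka fibration of $X'$ comes from that of $X$ by Stein factorization, so its vertical bundle is $\rho^*\FF$. Proposition \ref{iitaka}, applied to $X'$, gives a Seifert bundle $f\colon X'\to\YY$ with parallelizable fibre and $\Omega^1_{X'}\cong f^*\Omega^1_\YY\oplus\oo_{X'}^{\oplus d}$. The summand $f^*\Omega^1_\YY$ is a quotient of $\Omega^1_{X'}$, so $\Omega^1_\YY$ is weakly semiample. Moreover $\omega_{X'}\cong f^*\omega_\YY$. A power of $\omega_{X'}$ is the pull-back of an ample bundle, and $f^*$ is injective on line bundles of $Y$. Hence $\omega_\YY$ is ample.

Assume (2). Then (1) follows from Remark \ref{permanence}. Since $\omega_{X'}\cong f^*\omega_\YY$ with $\omega_\YY$ ample, $f$ is the Iitaka fibration and $\dim\YY=k(X')=k(X)$.
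\end{proof}

In the strongly semiample case neither a covering nor an orbifold is needed.

\begin{proof}[Proof of Theorem \ref{strong}]
The implications (3) $\Rightarrow$ (2) $\Rightarrow$ (1) are immediate. Assume that $\Sym^m\Omega^1_X$ is globally generated. Let $f\colon X\to\YY$ and $\FF$ be as in Proposition \ref{iitaka}, and let $d>0$ be the rank of $\FF$. By Theorem \ref{Mis}, $\FF^*\cong N^{\oplus d}$ for a torsion line bundle $N$ on $X$. Both
\[
N^{\otimes m}\qquad\text{and}\qquad f^*\Omega^1_\YY\otimes N^{\otimes(m-1)}
\]
are direct summands of $\Sym^m\Omega^1_X$, so they are globally generated. The first is then trivial, and hence $f^*\Omega^1_\YY\otimes N^{-1}$ is globally generated.

Let $F_y=M/H_y$ be any fibre. Its cotangent bundle $N^{\oplus d}_{|F_y}$ is strongly semiample with torsion determinant, so $F_y$ is parallelizable by Theorem \ref{EM}. The torsion bundle $N_{|F_y}$ then has a nonzero section, and is trivial. Consequently $f^*\Omega^1_\YY$ is globally generated on $F_y$. Its sections on $F_y$ are the $H_y$-invariant cotangent vectors at the centre of the chart. So $H_y$ acts trivially on that cotangent space, and $H_y=1$.

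Thus $\YY=Y$ is a manifold, and $f$ is a fibre bundle with parallelizable fibre. As $N$ is trivial on every fibre, $N\cong f^*L$ for the line bundle $L=f_*N$. Since $f_*\oo_X=\oo_Y$, the bundle $L$ is torsion and $\Omega^1_Y\otimes L^{-1}$ is globally generated. Finally $\omega_X\cong f^*(\omega_Y\otimes L^{\otimes d})$, so $\omega_Y$ is ample.
\end{proof}

\begin{remark}
The hypothesis $k(X)<\dim X$ is needed, because simply connected projective manifolds can have ample cotangent bundle. The twist is needed too. Let $Y$ be a non-hyperelliptic curve of genus at least $3$, let $C\to Y$ be the double covering given by a line bundle $L$ of order $2$, and let $A$ be an elliptic curve. Divide $C\times A$ by the involution acting as the deck transformation on $C$ and as $-1$ on $A$. The cotangent bundle of the quotient is the pull-back of $\omega_Y\oplus L$. It is not globally generated, but its twist by $L$ is.
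\end{remark}

Suppose now that $X$ is as in Proposition \ref{iitaka} and that $\FF$ is trivial. Then $\fg=H^0(X,\FF)$ is a Lie algebra of dimension $d$. A splitting is the same as a holomorphic $1$-form $\theta$ with values in $\fg$ such that $\theta(\xi)=\xi$ for all $\xi\in\fg$. It satisfies
\begin{equation}
\label{MC}
d\theta(\xi,\xi')=-[\xi,\xi']\qquad\text{for }\xi,\xi'\in\fg.
\end{equation}

\begin{lemma}
\label{torus}
If $d\theta$ is basic, then $\fg$ is abelian, and there is a lattice $\Lambda\subset\fg$ such that $X\to\YY$ is a holomorphic principal $\fg/\Lambda$-bundle with connection $\theta$.
\end{lemma}

\begin{proof}
By \eqref{MC} the algebra $\fg$ is abelian, so its flows give an action of the additive group $\fg$ on $X$. This action preserves $\theta$, by Cartan's formula. It lifts to each $B\times M$ as in Definition \ref{seifert}, where it commutes with $H_y$ and is transitive on each $\{b\}\times M$. The stabilizer of this fibre's points is a lattice, namely the group of periods of $\theta$ on $\{b\}\times M$. The basic form $d\theta$ vanishes on the product of a path in $B$ and a loop in $M$. By Stokes' theorem the lattice is independent of $b$. It is the stabilizer of a general point of $f^{-1}(U)$, so it is also independent of the chart.
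\end{proof}

\begin{corollary}
\label{kahler}
For a compact complex manifold $X$ with $\Omega^1_X$ weakly semiample, the following are equivalent:
\begin{enumerate}
\item $X$ is K\"ahler.
\item $X$ is bimeromorphic to a K\"ahler manifold.
\item All holomorphic $1$-forms on all finite \'etale coverings of $X$ are closed.
\item A finite \'etale covering of $X$ is a principal torus bundle with a flat holomorphic connection over a projective manifold with ample canonical bundle.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are standard. Under (4), let $\theta_j$ be the components of the connection. Adding $i\sum\theta_j\wedge\bar\theta_j$ to the pull-back of a K\"ahler form on the base gives a K\"ahler form on the covering. Its direct image is a K\"ahler form on $X$.

Assume (3). After a covering we may assume that $\FF$ is trivial. Then $d\theta=0$, and Lemma \ref{torus} applies. Integration of $\theta$ gives a homomorphism $\pi_1(X)\to\fg$, whose image $\Pi$ is finitely generated and contains $\Lambda$. Choose a subgroup $\Pi_0\supseteq\Lambda$ of finite index in $\Pi$ with $\Pi_0/\Lambda$ torsion free. Let $X'\to X$ be the corresponding covering, to which the action of $\fg$ lifts.

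If $\xi$ lies in the stabilizer $\Lambda_x\subset\fg$ of $x\in X$, the loop $t\mapsto(t\xi)\cdot x$ has period $\xi$. So the points of $X'$ above $x$ have stabilizer $\Lambda_x\cap\Pi_0$. This equals $\Lambda$, because $\Lambda_x/\Lambda$ is finite. Hence $\fg/\Lambda$ acts freely on $X'$. The quotient is a manifold and is the base of the Iitaka fibration of $X'$. Its canonical bundle is ample, as in the proof of Theorem \ref{weak}.
\end{proof}

\section{Manifolds with finite fundamental group}
\label{fundamental}

If $\pi_1(\YY)=1$, then $H^2(\YY,\ZZ)=\Hom(\pi_2(\YY),\ZZ)$ is a lattice in $H^2(\YY,\QQ)$. Each of its elements restricts to a character of every local group, since $H^2(H_y,\ZZ)=\Hom(H_y,\RR/\ZZ)$.

\begin{definition}
\label{admissible}
An \emph{admissible pair} $(\YY,T)$ consists of a projective orbifold with $\pi_1(\YY)=1$ and a sub-Hodge structure $T\subseteq H^2(\YY,\QQ)$ with $T^{1,1}=0$, such that for each $y$ the characters of $H_y$ defined by $T_\ZZ=T\cap H^2(\YY,\ZZ)$ have trivial common kernel.
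\end{definition}

\begin{lemma}
\label{construction}
For every admissible pair there is a holomorphic principal bundle $f\colon X(\YY,T)\to\YY$ under a compact complex torus such that:
\begin{enumerate}
\item its total space is a simply connected manifold;
\item it has a holomorphic connection whose curvature components form a basis of $T^{2,0}$.
\end{enumerate}
These properties determine $X(\YY,T)$ up to biholomorphism over $\YY$.
\end{lemma}

\begin{proof}
Let $\Theta_1,\dots,\Theta_d$ be holomorphic $2$-forms giving a basis of $T^{2,0}$. Put $\fa=(T^{2,0})^*$, with dual basis $\xi_1,\dots,\xi_d$. Since $T_\CC=T^{2,0}\oplus\overline{T^{2,0}}$, complex linear extension followed by restriction is a real isomorphism $\Hom(T_\ZZ,\RR)\to\fa$. So $\Lambda=\Hom(T_\ZZ,\ZZ)$ is a lattice in $\fa$. Put $A=\fa/\Lambda$.

Let $c\in T_\ZZ\otimes\Lambda\subseteq H^2(\YY,\Lambda)$ be the identity tensor. Its image in
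\[
H^2(\YY,\fa)=\Hom_\CC\bigl(T^{2,0},H^2(\YY,\CC)\bigr)
\]
is the inclusion, which is represented by $\sum\Theta_j\otimes\xi_j$. By (O2) there is a principal $A$-bundle $f\colon X\to\YY$ with Chern class $c$, and a connection $\sum\theta_j\otimes\xi_j$ with $d\theta_j=f^*\Theta_j$. The condition on local groups says that $X$ is a manifold. Since $T_\ZZ$ is a direct summand of $\Hom(\pi_2(\YY),\ZZ)$ and $\pi_2(\YY)$ is finitely generated, the map $\pi_2(\YY)\to\Lambda$ is onto. Hence $\pi_1(X)=1$.

Declare the $\theta_j$ and the pull-backs of $(1,0)$-forms to be of type $(1,0)$. Each $d\theta_j$ has type $(2,0)$. So this almost complex structure is integrable by the Newlander--Nirenberg theorem, and $f$ and the $\theta_j$ are holomorphic. Together with the differentials of coordinates on a chart, the $\theta_j$ form a holomorphic coframe. The vector fields $\xi_j$ belong to the dual frame, so $A$ acts holomorphically. This proves existence.

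Let $X_1$ and $X_2$ be two bundles with the stated properties. After a choice of bases, their connections $\theta^1,\theta^2$ take values in $\CC^d$ and have the same curvature. The fibre product $X_1\times_\YY X_2$, formed on the charts, is a principal torus bundle over the manifold $X_1$, and $\theta^2-\theta^1$ is a flat holomorphic connection on it. As $X_1$ is simply connected, each leaf of $\ker(\theta^2-\theta^1)$ projects biholomorphically onto $X_1$. By symmetry it also projects biholomorphically onto $X_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simply}]
Let $(\YY,T)$ be as in (1), and put $X=X(\YY,T)$. The connection gives $\Omega^1_X\cong f^*\Omega^1_\YY\oplus\oo_X^{\oplus d}$. By Theorem \ref{weak}, $\Omega^1_X$ is weakly semiample and $f$ is the Iitaka fibration. So $X$ determines $\YY$. By (O1) we have $H^0(\YY,\Omega^1_\YY)=0$, hence the $\theta_j$ span $H^0(X,\Omega^1_X)$. Thus $f^*T^{2,0}=d\bigl(H^0(X,\Omega^1_X)\bigr)$, and $X$ determines $T$. The assignment is therefore well defined and injective.

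Conversely, let $X$ be as in (2). It has no nontrivial coverings, so its Iitaka fibration $f\colon X\to\YY$ is as in Theorem \ref{weak}(2), with trivial vertical bundle $\FF$. Take $\fg$ and $\theta$ as before Lemma \ref{torus}. A holomorphic $1$-form on $X$ vanishing on $\FF$ is basic, hence closed by (O1). It is then the differential of a global holomorphic function, so it is zero.

Consider the $\fg$-valued holomorphic $2$-form
\[
\Theta=d\theta+\tfrac12[\theta,\theta].
\]
For $\xi\in\fg$, the contraction $\iota_\xi\Theta$ vanishes on $\FF$ by \eqref{MC}, so it is zero. Thus $\Theta$ is basic, and it is closed by (O1). Contracting the Bianchi identity $d\Theta=[\Theta,\theta]$ with $\xi$ gives $[\Theta,\xi]=0$. Hence $\ad\Theta=0$, which means that the holomorphic connection $d+\ad\theta$ on $\fg\otimes\oo_X$ is flat. Since $\pi_1(X)=1$, it has a global parallel frame. Parallel sections are holomorphic maps $X\to\fg$, so they are constant. It follows that $\ad\theta=0$, and $d\theta=\Theta$ is basic.

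By Lemma \ref{torus}, $f$ is a principal $\fg/\Lambda$-bundle with holomorphic connection $\theta$. By (O2), $\pi_1(\YY)=1$. Let $c$ be the Chern class, and let $T\subseteq H^2(\YY,\QQ)$ be spanned by the integral classes $\lambda(c)$ for $\lambda\in\Hom(\Lambda,\ZZ)$. Then $T_\CC$ is spanned by the components $\Theta_j$ of the curvature and their conjugates. So $T$ is a sub-Hodge structure with $T^{1,1}=0$. The $\Theta_j$ are linearly independent, because $X$ has no nonzero closed holomorphic $1$-form. As $X$ is a manifold, (O2) shows that $(\YY,T)$ is admissible. Lemma \ref{construction} now gives $X\cong X(\YY,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
(1) Suppose that $\pi_1(X)$ is finite. Each of the four conditions passes to the universal covering. We may therefore assume that $X=X(\YY,T)$, with $\dim\YY=k$ and $d=\dim T^{2,0}=n-k>0$. Then $\YY$ has a nonzero holomorphic $2$-form, so $k\geqslant2$. The nonzero bundle $f^*\Omega^1_\YY$ has no nonzero sections and is a direct summand of every $\Sym^m\Omega^1_X$ with $m>0$, so $\Omega^1_X$ is not strongly semiample. The forms $\theta_j$ are not closed, so $X$ is not bimeromorphic to a K\"ahler manifold. The fibres of $f$ are tori. Thus all four conditions fail.

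(2) Let $S$ be a K3 surface of Picard number $20$, such as the Fermat quartic. The transcendental part $T_S$ of $H^2(S,\QQ)$ has Hodge numbers $(1,0,1)$. So $Q=X(S,T_S)$ is a simply connected principal elliptic bundle over $S$ with a holomorphic connection; compare \cite[Theorem 6.1]{BiD}. Let $Z_0$ be any projective manifold, put $d=n-k$, and consider the principal torus bundle
\[
P=Q^d\times Z_0\times\PP^{2k}\longrightarrow Z=S^d\times Z_0\times\PP^{2k}.
\]
By Theorem \ref{BrD}, a general complete intersection $Y\subset Z$ of dimension $k$, cut out by hypersurfaces of the same large degree, has ample cotangent bundle. Let $f\colon X\to Y$ be the restriction of $P$. Then $\dim X=n$, and the connection gives
\[
\Omega^1_X\cong f^*\Omega^1_Y\oplus\oo_X^{\oplus d}.
\]
Hence $\Omega^1_X$ is weakly semiample and $k(X)=k$. By Theorem \ref{lefschetz} the pair $(Z,Y)$ is $2$-connected. As $P\to Z$ is a fibre bundle, so is the pair $(P,X)$. Therefore $\pi_1(X)\cong\pi_1(P)\cong\pi_1(Z_0)$.
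\end{proof}

\section{Final remarks and questions}
\label{final}

The examples above show that the connection in Corollary \ref{kahler} need not be flat outside the K\"ahler case. We now show that the bundle need not be principal and that the base need not be smooth.

Put $A=\CC/\ZZ[i]$, and let $\Gamma$ be the group of transformations
\[
(x,y,z)\mapsto(\epsilon x+a,\ \epsilon y+b,\ z+\epsilon ay+c),\qquad \epsilon=\pm1,\quad a,b,c\in\ZZ[i],
\]
of $\CC^3$. It preserves the form $\theta=dz-x\,dy$. The subgroup defined by $\epsilon=1$ acts freely, and its quotient is the Iwasawa manifold $I$, which is compact and parallelizable.

\subsection{Infinite monodromy}

The coordinate $x$ makes $I$ a bundle over $A$ with fibre $A\times A$. Its monodromy transformations are $(y,z)\mapsto(y,z+ay)$, $a\in\ZZ[i]$. Let $C\to A$ be a finite map from a smooth curve of genus at least $2$, and put $X=C\times_AI$. This is a submanifold of $C\times I$, so $\Omega^1_X$ is globally generated. The forms $dy$ and $\theta$ trivialize $\Omega^1_{X/C}$, so $X\to C$ is the Iitaka fibration. Its monodromy on the first rational homology of the fibre is infinite, and remains so after any finite \'etale covering of $X$. Thus the Iitaka fibration of such a covering is never a principal torus bundle.

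\subsection{Orbifold points}

\begin{proposition}
There is a simply connected compact complex threefold with weakly semiample cotangent bundle whose Iitaka fibration has a singular surface as its base. In particular, ``orbifold'' cannot be replaced by ``manifold'' in Theorem \ref{weak}.
\end{proposition}

\begin{proof}
We begin with a Kummer construction on $I$. The nontrivial elements of $\Gamma$ with fixed points are those with $\epsilon=-1$ and $ab=2c$. Each is an involution whose fixed locus is the line $x=a/2$, $y=b/2$. Those with $ab=c=0$ already generate $\Gamma$: their products give the elements with $\epsilon=1$ and $(a,b,c)$ equal to $(a,0,0)$ or $(0,b,0)$, and commutators of these give the translations in $z$.

Blow up all these lines in $\CC^3$, and let $Q$ be the quotient by $\Gamma$. The involutions become reflections, so $Q$ is a compact manifold and $\theta$ descends to a holomorphic form on it. The quotient of a simply connected manifold by a properly discontinuous group generated by elements with fixed points is simply connected \cite{Arm}. Hence $\pi_1(Q)=1$.

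Translations in $z$ give an action of $A$ on $Q$ which preserves $\theta$, and $\theta(\partial_z)=1$. The quotient $S=Q/A$ is obtained by blowing up $A\times A$ at the points $(a/2,b/2)$ with $ab\in2\ZZ[i]$ and dividing by $\pm1$. It is a projective surface with a node at each remaining $2$-torsion point, for instance at $(1/2,1/2)$. If the nodes are given the local group $\{\pm1\}$, then $Q$ is a principal $A$-bundle over the resulting orbifold, with connection $\theta$. Let $S^0$ be the smooth locus of $S$. Its preimage $Q^0$ is the complement of finitely many curves in $Q$, so it is simply connected.

Embed $S$ in $\PP^N$. Let $Z\subset\PP^N\times\PP^N$ be the intersection of $N$ general hypersurfaces of bidegree $(e,e)$, with $e\gg0$. By Theorem \ref{BrD}, $\Omega^1_Z$ is ample. By Bertini's theorem, $Z$ is transverse to $S^0\times\PP^N$ and to $\{s\}\times\PP^N$ for each node $s$. Put $Y=Z\cap(S\times\PP^N)$. The set $\Sigma\subset Y$ of points above the nodes is finite and nonempty. The projection $Y\to S$ is a local isomorphism at these points, and $Y^0=Y\setminus\Sigma$ is smooth. So the preimage $X\subset Q\times\PP^N$ of $Y$ is smooth of dimension $3$.

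Let $X^0\subset X$ be the preimage of $Y^0$. By Theorem \ref{lefschetz} the pair $(S^0\times\PP^N,Y^0)$ is $2$-connected, and hence so is $(Q^0\times\PP^N,X^0)$. Thus $X^0$ is connected and simply connected. The same holds for $X$, since $X\setminus X^0$ is a finite union of curves.

Let $\YY$ be the orbifold on $Y$ with local groups $\{\pm1\}$ at $\Sigma$. Then $f\colon X\to\YY$ is a principal $A$-bundle with a holomorphic connection, so $\Omega^1_X\cong f^*\Omega^1_\YY\oplus\oo_X$. By adjunction, $\omega_\YY$ is ample for $e\gg0$. The bundle $\oo(2)$ on $\PP(\Omega^1_\YY)$ descends to a line bundle $L$ on the underlying normal space. It is ample on the fibres over $Y$, so that space is projective. Restricting symmetric differentials from $Z$, we see that some power of $L$ has all its base points above the finite set $\Sigma$, where $L$ is ample. By Theorem \ref{ZF}, $L$ is semiample, that is, $\Omega^1_\YY$ is weakly semiample. By Theorem \ref{weak}, $\Omega^1_X$ is weakly semiample and $X\to Y$ is the Iitaka fibration.
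\end{proof}

The fibres in our simply connected examples are products of elliptic curves with complex multiplication. Theorem \ref{simply} turns the following question into one about Hodge structures of weight two without $(1,1)$-part.

\begin{question}
Which complex tori occur as the general Iitaka fibre of a simply connected compact complex manifold with weakly semiample cotangent bundle?
\end{question}

\end{document}
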